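\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm1}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop1}{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exap}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}{Question}
\numberwithin{equation}{section}
\newcommand\vol{{\rm vol}}
\newcommand\Vol{{\rm Vol}}
\newcommand\ord{{\rm ord}}
\newcommand\Spec{{\rm Spec}}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fc{\mathfrak c}
\newcommand\fd{\mathfrak d}
\newcommand\fk{\mathfrak k}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
\title{A minimax formula for the volume of a normal isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
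\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In this paper we prove that the volume attached by Boucksom, de Fernex and Favre to a normal isolated singularity equals the augmented volume that Zhang defined using boundary divisors. We deduce that it is the growth rate of a sequence of plurigenera. This allows us to decide exactly when it agrees with the volume of \cite{F}, and to show that it can be transcendental.

The volume of a normal surface singularity was introduced by Wahl in \cite{W}. For a normal complex isolated singularity $(X,x)$ of dimension $n\geq2$ it has three generalizations, which coincide when $K_X$ is $\mathbb Q$-Cartier. The first, due to Fulger (\cite{F}), measures the growth of the plurigenera $\lambda_m$ of Morales (\cite{M}):
$$\vol(X,x)=\lim_{m\to\infty}\frac{\lambda_m(X,x)}{m^n/n!}.$$

The second comes from \cite{BdFF}. Even if $K_X$ is not $\mathbb Q$-Cartier, every good resolution $\pi:Y\to X$ carries a log discrepancy $\mathbb R$-divisor $A_\pi$. Writing $\vol_x(A_\pi)$ for its local volume, one has
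$$\Vol(X,x)=\sup_\pi\vol_x(A_\pi).$$
This invariant vanishes precisely when no log discrepancy is negative. Since it involves all resolutions at once, few of its nonzero values are known.

The third is due to Zhang (\cite{Z}). Following \cite{dFH}, one corrects $K_X$ by a boundary $\Delta$ for which $K_X+\Delta$ is $\mathbb Q$-Cartier. The volume $\Vol(X,\Delta)$ of the pair is a rational number, read off from the log canonical model of \cite{OX}. Let $\Vol_m(X,x)$ be its least value over the boundaries with $m(K_X+\Delta)$ Cartier. The \textit{augmented volume} is
$$\Vol^+(X,x)=\liminf_{m\to\infty}\Vol_m(X,x).$$
It satisfies $\Vol^+\geq\Vol$. There are singularities with $\Vol=0$ that admit no log canonical boundary (\cite{Z}), so a single boundary need not compute $\Vol$. To our knowledge, it has remained open whether $\Vol^+$ and $\Vol$ always agree. We show that they do, with an explicit rate of convergence. Let $e(J)$ be the multiplicity at $x$ of the Jacobian ideal of $X$.

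\begin{thm1}
For every normal complex isolated singularity $(X,x)$ of dimension $n\geq 2$ and every $m\geq1$,
$$0\leq\Vol_m(X,x)^{1/n}-\Vol(X,x)^{1/n}\leq\frac{e(J)^{1/n}}m.$$
In particular $\Vol^+(X,x)=\Vol(X,x)$, and
$$\sup_\pi\vol_x(A_\pi)=\inf_\Delta\Vol(X,\Delta).$$
\end{thm1}

\noindent The order $1/m$ is optimal. On a fixed resolution, the discrepancies of suitable boundaries converge to $A_\pi$ by construction. The difficulty is that the resolution computing $\Vol_m$ changes with $m$. The proof becomes short once one observes that a theorem of Hochster and Huneke on symbolic powers (\cite{HH}) makes the convergence uniform over all divisors. A correction by the Jacobian ideal appears in a similar role in \cite{BdFF}, where Takagi's subadditivity theorem (\cite{T}) is used to approximate nef $b$-divisors.

The theorem leads to new plurigenera $\beta_m(X,x)$. Each is the colength of an ideal computed on one resolution, and $\beta_m=\lambda_m$ whenever $mK_X$ is Cartier.

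\begin{thm1}
For every normal complex isolated singularity of dimension $n\geq2$,
$$\Vol(X,x)=\lim_{m\to\infty}\frac{\beta_m(X,x)}{m^n/n!}.$$
If this limit is zero, then the sequence $\beta_m(X,x)$ is bounded.
\end{thm1}

It is proved in \cite{F} that $\vol\leq\Vol$, with equality for numerically Gorenstein singularities. An example in \cite{BdFF} shows that the inequality can be strict. By comparing $\lambda_m$ with $\beta_m$, we find all the cases of equality.

\begin{thm1}
One has $\vol(X,x)=\Vol(X,x)$ if and only if $X$ is numerically Gorenstein or $\Vol(X,x)=0$.
\end{thm1}

As an illustration, we compute the volume of a cone over a projective bundle. The irrational values of $\Vol$ found in \cite{F} are algebraic and are attained on one blow-up. Neither property holds in general.

\begin{prop1}
There is a four dimensional cone singularity with $\vol(X,x)=0$ and
$$\Vol(X,x)=49728+15408\log 3.$$
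For this singularity, neither the supremum over resolutions nor the infimum over boundaries is attained.
\end{prop1}

After fixing conventions, we describe in section one the volumes of \cite{BdFF} and \cite{Z} through graded families of ideals. Section two contains the uniform estimate and the proofs of the three theorems. The examples occupy section three, and section four lists some remaining questions.

\section*{Notation and conventions}
\addcontentsline{toc}{section}{Notation and conventions}

Throughout, $X$ is a normal complex affine variety of dimension $n\geq2$ that is smooth away from a closed point $x$, whose ideal is $\fm$.

\paragraph{Divisors over $x$.}
A \textit{good resolution} is a projective birational morphism $\pi:Y\to X$ from a smooth variety, which is an isomorphism over $X\setminus\{x\}$ and whose reduced fiber $E$ over $x$ is a simple normal crossings divisor. We write $S_\pi$ for the set of components of $E$, and $\cV$ for the set of all prime divisors over $X$ with center $x$. Every finite subset of $\cV$ is contained in some $S_\pi$.

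\paragraph{Canonical divisors.}
We fix a nonzero global section of $\omega_X$. It determines an effective canonical divisor $K_X$ and a canonical divisor $K_Y$ on every resolution. If $F\in\cV$ appears on $Y$, we put $k_F=1+\ord_F(K_Y)$.

\paragraph{Multiplicities.}
For an ideal $\fa$ that contains a power of $\fm$, we denote by $e(\fa)$ its Hilbert--Samuel multiplicity at $x$, with $e(\cO_X)=0$. We use three standard results.
\begin{enumerate}
\item[(a)] (\cite[Thm.3.8]{LM}, \cite{C}) If $\fa_\bullet$ is a graded family of such ideals, the following two limits exist and are equal:
$$e(\fa_\bullet):=\lim_{k\to\infty}\frac{\dim\cO_X/\fa_k}{k^n/n!}=\lim_{k\to\infty}\frac{e(\fa_k)}{k^n}.$$
\item[(b)] (Teissier, Rees--Sharp; see \cite[Ex.1.6.9]{L}) For two such ideals, $e(\fa\fb)^{1/n}\leq e(\fa)^{1/n}+e(\fb)^{1/n}$.
\item[(c)] (\cite{I}, \cite{R}) For each $F\in\cV$ there is $c>0$ such that, for all $t>0$, every $g\in\cO_{X,x}$ with $\ord_F(g)\geq t$ lies in $\fm^{\lceil ct\rceil}$.
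\end{enumerate}

\section{Volumes of discrepancy functions}

This section collects known material in the form that we need. In the first subsection we attach a volume to any function on $\cV$. In the second we apply this to the discrepancies of \cite{dFH} and recover the invariants of \cite{BdFF} and \cite{Z}.

\subsection{Basic properties}

For a function $\varphi:\cV\to\mathbb R$ and a subset $S\subseteq\cV$, consider the graded family
$$\fa_k(\varphi,S)=\{g\in\cO_X:\ \ord_F(g)\geq-k\varphi(F)\mbox{ for all }F\in S\}.$$
We abbreviate $\fa_k(\varphi,\cV)$ to $\fa_k(\varphi)$. If $S$ is finite, each $\fa_k(\varphi,S)$ contains a power of $\fm$, and we write $e(\varphi,S)$ for the multiplicity of the family.

For a good resolution $\pi$, put $\varphi_\pi=\sum_{F\in S_\pi}\varphi(F)F$. Then $\fa_k(\varphi,S_\pi)=\pi_*\cO_Y(\lfloor k\varphi_\pi\rfloor)$, so $e(\varphi,S_\pi)$ is the local volume $\vol_x(\varphi_\pi)$ of \cite{F}.

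\begin{defn}
The \textit{volume} of $\varphi$ is
$$\Vol(\varphi)=\sup_{S\ {\rm finite}}e(\varphi,S)=\sup_\pi\vol_x(\varphi_\pi)\in[0,\infty].$$
\end{defn}

\noindent Note that $\varphi\leq\psi$ implies $\Vol(\varphi)\geq\Vol(\psi)$.

\begin{lem}\label{zero}
One has $\Vol(\varphi)=0$ if and only if $\varphi\geq0$.
\end{lem}
\begin{proof}
If $\varphi\geq0$, all the ideals above are trivial. If $\varphi(F)<0$, then (c) gives $\varepsilon>0$ with $\fa_k(\varphi,\{F\})\subseteq\fm^{\lceil\varepsilon k\rceil}$ for all $k$. Hence $\Vol(\varphi)\geq\varepsilon^ne(\fm)>0$.
\end{proof}

\begin{lem}\label{one}
Let $\pi$ be a good resolution such that $\varphi(F)\geq\ord_F(\varphi_\pi)$ for every $F\in\cV$. Then $\fa_k(\varphi)=\fa_k(\varphi,S_\pi)$ for all $k$, and $\Vol(\varphi)=\vol_x(\varphi_\pi)$.
\end{lem}
\begin{proof}
For nonzero $g\in\fa_k(\varphi,S_\pi)$, the $\mathbb R$-divisor ${\rm div}(g)+k\varphi_\pi$ on $Y$ is effective. Thus $\ord_F(g)\geq-k\,\ord_F(\varphi_\pi)\geq-k\varphi(F)$ for every $F\in\cV$. This gives the equality of ideals, and it follows that $e(\varphi,S)\leq e(\varphi,S_\pi)$ for every finite $S$.
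\end{proof}

\subsection{Discrepancies and boundaries}

The ideals $\fk_m=\cO_X(-mK_X)$ form a graded family. For $F\in\cV$ set
$$A_m(F)=k_F-\frac1m\,\ord_F(\fk_m).$$
The sequence $mA_m(F)$ is superadditive and $A_m(F)\leq k_F$. We may therefore define
$$A(F)=\sup_mA_m(F)=\lim_{m\to\infty}A_m(F).$$
These are the $m$-th limiting log discrepancy and the log discrepancy of \cite{dFH} and \cite{BdFF}.

An \textit{$m$-boundary} is an effective $\mathbb Q$-divisor $\Delta$ such that $m(K_X+\Delta)$ is an integral Cartier divisor and $(X,\Delta)$ is log canonical away from $x$. A \textit{boundary} is an $m$-boundary for some $m$. If $g$ is a local equation of $m(K_X+\Delta)$ at $x$, the log discrepancies of the pair are
$$A_\Delta(F)=k_F-\frac1m\,\ord_F(g).$$
Since $\Delta$ is effective, $g$ lies in the stalk of $\fk_m$. Hence
\begin{equation}\label{order}A_\Delta\leq A_m\leq A.\end{equation}

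\begin{defn}
We put $\Vol(X,x)=\Vol(A)$, $\Vol_m(X,x)=\Vol(A_m)$ and $\Vol(X,\Delta)=\Vol(A_\Delta)$.
\end{defn}

\begin{rem}
In \cite{BdFF} and \cite{Z} these volumes are defined as $-{\rm Env}(\varphi)^n$, where ${\rm Env}(\varphi)$ is the nef envelope of the $b$-divisor over $x$ with coefficients $\varphi$. The definitions agree by three results in \cite[Sec.2 and Sec.4]{BdFF}. The envelope of $\varphi$ is the decreasing limit of the envelopes of the divisors $\varphi_\pi$. The intersection product is continuous along monotone families. Finally, $-{\rm Env}(\varphi_\pi)^n=\vol_x(\varphi_\pi)$.
\end{rem}

The next result rests on the construction of compatible boundaries in \cite{dFH} and is essentially in \cite{Z}. We include the proof because we use its notation later. Call a good resolution \textit{$m$-adapted} if $\fk_m\cdot\cO_Y$ is invertible. Such resolutions exist, since $\fk_m$ is invertible away from $x$.

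\begin{prop}\label{bdry}
Let $\pi$ be an $m$-adapted resolution.
\begin{enumerate}
\item For all $k$ we have $\fa_k(A_m)=\fa_k(A_m,S_\pi)$, and $\Vol_m(X,x)=e(A_m,S_\pi)$.
\item The number $\Vol_m(X,x)$ is the minimum of $\Vol(X,\Delta)$ over all $m$-boundaries $\Delta$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\fk_m\cdot\cO_Y=\cO_Y(-Z)$. Away from $E$ we have $Z=mK_Y$, so
$$(A_m)_\pi=K_Y+E-\tfrac1mZ.$$
Let $g$ be a general linear combination of a finite set of generators of $\fk_m$. On $Y$ we have ${\rm div}(g)=Z+G$, with $G$ a general member of a base point free system. By Bertini's theorem, $E+G$ is reduced with simple normal crossings. Therefore $\Delta=\frac1m\pi_*G$ is an $m$-boundary, and $(A_\Delta)_\pi=(A_m)_\pi$. For any $F\in\cV$,
$$A_\Delta(F)-\ord_F((A_m)_\pi)=k_F-\ord_F(K_Y+E+\tfrac1mG).$$
The right hand side is the log discrepancy of $F$ for the log canonical pair $(Y,E+\frac1mG)$, so it is nonnegative. In view of (\ref{order}), Lemma \ref{one} applies to both $A_\Delta$ and $A_m$. This proves the first assertion, together with $\Vol(X,\Delta)=\Vol_m(X,x)$. By (\ref{order}), no $m$-boundary has smaller volume.
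\end{proof}

\section{The minimax formula and plurigenera}

We begin this section by bounding $A-A_m$ uniformly and deducing the minimax formula. The second subsection introduces the plurigenera $\beta_m$, and the third compares them with those of Morales.

\subsection{A uniform estimate}

Let $J\subseteq\cO_X$ be the Jacobian ideal, that is, the $n$-th Fitting ideal of $\Omega_X$. It defines the singular locus, so it contains a power of $\fm$. We need the following case of the comparison between symbolic and ordinary powers on singular varieties.

\begin{thm}[\cite{HH}]\label{hh}
Let $R$ be a finitely generated domain over $\mathbb C$ with Jacobian ideal $J$. Let $I$ be a nonzero ideal all of whose associated primes have height at most $h$. Then $J^{k+1}I^{(hk)}\subseteq I^k$ for all $k\geq1$.
\end{thm}

\begin{lem}\label{unif}
For every $F\in\cV$ and every $m\geq1$,
$$0\leq A(F)-A_m(F)\leq\frac1m\,\ord_F(J).$$
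\end{lem}
\begin{proof}
We may assume that $K_X\neq0$. The associated primes of $\fk_m$ are those of the components of $K_X$, and its $k$-th symbolic power is $\fk_{km}$. Theorem \ref{hh} with $h=1$ gives $J^{k+1}\fk_{km}\subseteq\fk_m^k$. Taking orders along $F$,
$$k\,\ord_F(\fk_m)\leq(k+1)\,\ord_F(J)+\ord_F(\fk_{km}).$$
After division by $km$, this reads $A_{km}(F)-A_m(F)\leq\frac{k+1}{km}\ord_F(J)$. Now let $k$ tend to infinity.
\end{proof}

\begin{thm}[Minimax formula]\label{main}
For every $m$-adapted resolution $\pi$,
$$\vol_x(A_\pi)\leq\Vol(X,x)\leq\Vol_m(X,x)\leq\Big(\vol_x(A_\pi)^{1/n}+\frac{e(J)^{1/n}}m\Big)^n.$$
Consequently $\Vol_m(X,x)^{1/n}-\Vol(X,x)^{1/n}\leq e(J)^{1/n}/m$, and
$$\Vol(X,x)=\lim_{m\to\infty}\Vol_m(X,x)=\inf_\Delta\Vol(X,\Delta).$$
\end{thm}
\begin{proof}
The first inequality holds by definition and the second by (\ref{order}). For the third, Lemma \ref{unif} shows that
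$$J^k\cdot\fa_{km}(A,S_\pi)\subseteq\fa_{km}(A_m,S_\pi)$$
for all $k\geq1$. By (b),
$$e(\fa_{km}(A_m,S_\pi))^{1/n}\leq e(\fa_{km}(A,S_\pi))^{1/n}+k\,e(J)^{1/n}.$$
Divide by $km$ and let $k$ grow. Using (a), we obtain
$$e(A_m,S_\pi)^{1/n}\leq\vol_x(A_\pi)^{1/n}+\frac{e(J)^{1/n}}m.$$
The left hand side is $\Vol_m(X,x)^{1/n}$ by the first part of Proposition \ref{bdry}. This proves the chain of inequalities, and with it the convergence of $\Vol_m(X,x)$. The second part of that proposition identifies $\inf_m\Vol_m(X,x)$ with $\inf_\Delta\Vol(X,\Delta)$.
\end{proof}

\subsection{The plurigenera $\beta_m$}

\begin{defn}
Let $\fp_m=\fa_m(A_m)$ and
$$\beta_m(X,x)=\dim\cO_X/\fp_m.$$
\end{defn}

\noindent By Proposition \ref{bdry}, on any $m$-adapted resolution with $\fk_m\cdot\cO_Y=\cO_Y(-Z)$ we have
$$\fp_m=\pi_*\cO_Y(m(K_Y+E)-Z).$$
In particular $\beta_m(X,x)$ is finite. The ideals $\fp_m$ form a graded family, because $mA_m$ is superadditive.

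\begin{thm}\label{pluri}
We have
$$\Vol(X,x)=\lim_{m\to\infty}\frac{\beta_m(X,x)}{m^n/n!}=e(\fa_\bullet(A)).$$
If $\Vol(X,x)=0$, then $\beta_m(X,x)\leq\dim\cO_X/J$ for all $m$.
\end{thm}
\begin{proof}
The limit exists by (a) and equals $e(\fp_\bullet)$. Since $A_m\leq A_{km}\leq A$, for every finite $S\subset\cV$ there are inclusions
$$\fa_{km}(A_m)\subseteq\fp_{km}\subseteq\fa_{km}(A)\subseteq\fa_{km}(A,S).$$
In particular each $\fa_k(A)$ contains a power of $\fm$. Taking colengths and letting $k$ grow, Proposition \ref{bdry} gives
$$\Vol_m(X,x)\geq e(\fp_\bullet)\geq e(\fa_\bullet(A))\geq e(A,S).$$
By Theorem \ref{main}, the infimum over $m$ on the left and the supremum over $S$ on the right both equal $\Vol(X,x)$.

If $\Vol(X,x)=0$, then $A\geq0$ by Lemma \ref{zero}. Lemma \ref{unif} then gives $-mA_m(F)\leq\ord_F(J)$ for all $F$, which means that $J\subseteq\fp_m$.
\end{proof}

\subsection{Comparison with the Morales plurigenera}

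Recall that
$$\lambda_m(X,x)=\dim\frac{\cO_X(mK_X)}{\pi_*\cO_Y(m(K_Y+E))}$$
for any good resolution $\pi$. The \textit{defect ideals} of \cite{BdFF} are
$$\fd_m=\cO_X(mK_X)\cdot\cO_X(-mK_X)\subseteq\cO_X.$$
They form a graded family and are trivial away from $x$. The variety $X$ is \textit{numerically Gorenstein} if $\ord_F(\fd_m)/m$ tends to zero for every $F\in\cV$. This is a restatement of the condition ${\rm Env}(K_X)+{\rm Env}(-K_X)=0$.

\begin{prop}\label{comp}
For every $m\geq1$,
$$\lambda_m(X,x)+\dim\frac{\cO_X}{\fd_m+\fp_m}\leq\beta_m(X,x).$$
If $mK_X$ is Cartier, then $\lambda_m(X,x)=\beta_m(X,x)$.
\end{prop}
\begin{proof}
Choose $\pi$ and $g\in\fk_m$ as in the proof of Proposition \ref{bdry}, so that $\ord_F(g)=\ord_F(\fk_m)$ for all $F\in S_\pi$. A section $s$ of $\cO_X(mK_X)$ belongs to $\pi_*\cO_Y(m(K_Y+E))$ exactly when $\ord_F(s)\geq-mk_F$ for all $F\in S_\pi$. These inequalities are equivalent to $\ord_F(sg)\geq-mA_m(F)$ for all $F\in S_\pi$, that is, to $sg\in\fp_m$. Multiplication by $g$ therefore induces an injection
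$$\frac{\cO_X(mK_X)}{\pi_*\cO_Y(m(K_Y+E))}\hookrightarrow\frac{\fd_m+\fp_m}{\fp_m},$$
and the inequality follows. If $mK_X$ is Cartier, then $g$ generates $\fk_m$ at $x$, and the image is all of $\cO_X/\fp_m$.
\end{proof}

Passing to the limit recovers the inequality $\vol(X,x)\leq\Vol(X,x)$ of \cite{F}. The additional term tells us when it is strict.

\begin{thm}\label{equal}
One has $\vol(X,x)=\Vol(X,x)$ if and only if $X$ is numerically Gorenstein or $\Vol(X,x)=0$.
\end{thm}
\begin{proof}
If $\Vol(X,x)=0$, both volumes vanish. Their equality for numerically Gorenstein singularities is proved in \cite[Sec.3]{F}.

Assume that neither condition holds. By Lemma \ref{zero} there is $F\in\cV$ with $A(F)<0$, and then $\ord_F(\fp_m)\geq m|A(F)|$ for all $m$. There is also $F'\in\cV$ for which $\delta=\lim_m\ord_{F'}(\fd_m)/m$ is positive. By subadditivity, $\ord_{F'}(\fd_m)\geq m\delta$ for all $m$. Applying (c) to $F$ and to $F'$, we find $\varepsilon>0$ such that
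$$\fd_m+\fp_m\subseteq\fm^{\lceil\varepsilon m\rceil}$$
for all $m$. Proposition \ref{comp} and Theorem \ref{pluri} now give $\vol(X,x)+\varepsilon^ne(\fm)\leq\Vol(X,x)$.
\end{proof}

\section{Examples}

Both examples are built from a double cover of an abelian surface, as in \cite{U} and \cite{F}. The first shows that the rate in Theorem \ref{main} is optimal. The second uses a split projective bundle over this cover. Such bundles over abelian surfaces are also the source of the transcendental volumes of divisors in \cite{KLM} and of the divisors without Zariski decomposition in \cite{N}.

Let $T$ be the product of an elliptic curve with itself. The classes of the two fibers and of the diagonal span a lattice, which we identify with the lattice of symmetric integral $2\times2$ matrices. Under this identification $M^2=2\det M$, and a real class is nef (ample) exactly when its matrix is positive semidefinite (definite). Effective classes on $T$ are nef. For these facts, see \cite[Sec.1.5.B]{L}.

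Fix a divisor $D$ with matrix $\left(\begin{smallmatrix}7&3\\3&7\end{smallmatrix}\right)$. Let $\gamma:B\to T$ be the double cover defined by a smooth member of $|2D|$, so that $K_B=\gamma^*D$. If $\gamma^*M$ has a nonzero section, then pushing its divisor forward shows that $M$ is nef.

\subsection{The rate of convergence}

\begin{exap}
Let $M$ have matrix ${\rm diag}(3,1)$, and let $(X,x)$ be the cone over $B$ polarized by $H=\gamma^*M$. We have $H^2=12$. The least $t$ for which $tM-D$ is nef is the irrational number $\theta=(14+2\sqrt{19})/3$. For cones of this type, \cite[Sec.3]{F} gives $\Vol(X,x)=\theta^3H^2$.

The total space $Y$ of $\cO_B(-H)$ is a good resolution, with $E$ the zero section, and $K_Y+E$ is linearly equivalent to the pullback of $K_B$. The sections of $\fk_m$ are those of $-m(K_Y+E)$ over $Y\setminus E$. They form the space
$$\bigoplus_{j\in\mathbb Z}H^0(B,jH-mK_B),$$
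whose $j$-th summand vanishes to order $j$ along $E$. Thus $-mA_m(E)$ is the least $j$ with a nonzero summand, and this is at least $\lceil m\theta\rceil$. It follows that
$$\Vol_m(X,x)\geq e(A_m,\{E\})\geq\Big(\frac{\lceil m\theta\rceil}m\Big)^3H^2.$$
Because $\theta$ is irrational, we conclude that
$$\limsup_{m\to\infty}\ m\big(\Vol_m(X,x)^{1/3}-\Vol(X,x)^{1/3}\big)\geq12^{1/3}.$$
\end{exap}

\subsection{A transcendental volume}

Let $M_1$ and $M_2$ have matrices ${\rm diag}(2,1)$ and ${\rm diag}(1,2)$. For $u\in\mathbb R^2$ write $M_u=u_1M_1+u_2M_2$, and put $\mathbf 1=(1,1)$. Define
$$R_u=H^0(B,\gamma^*M_u),\qquad X=\Spec\bigoplus_{u\in\mathbb N^2}R_u.$$
This is the cone over the smooth threefold $\mathbb P(\cO_B(\gamma^*M_1)\oplus\cO_B(\gamma^*M_2))$ with its ample bundle $\cO(1)$. Its vertex $x$ is a normal isolated singularity of dimension four.

\begin{prop}\label{trans}
For this singularity, $\vol(X,x)=0$ and
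$$\Vol(X,x)=49728+15408\log3.$$
Moreover $\vol_x(A_\pi)<\Vol(X,x)<\Vol(X,\Delta)$ for every good resolution $\pi$ and every boundary $\Delta$.
\end{prop}

We first compute the discrepancies. The total space
$$W=\Spec_B\bigoplus_{u\in\mathbb N^2}\cO_B(\gamma^*M_u)$$
is smooth, and $W\to X$ contracts only the zero section, which has codimension two. Let $y_1,y_2$ be local fiber coordinates on the two summands, so that an element of $R_u$ is locally a function on $B$ times $y^u$.

Every $F\in\cV$ is centered in the zero section and determines a vector
$$w_F=(\ord_F(y_1),\ord_F(y_2))\in\mathbb Z^2_{>0}.$$
Conversely, a primitive $w\in\mathbb Z_{>0}^2$ determines the exceptional divisor $F_w$ of the weighted blow-up of the zero section. The order along $F_w$ of $\sum g_u$, with $g_u\in R_u$, is the least $\langle u,w\rangle$ for which $g_u\neq0$. Consider the closed convex set
$$\Omega=\{u\in\mathbb R^2:\ u_1,u_2\geq-1\mbox{ and }M_u-D\mbox{ is nef}\},$$
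and let $\Omega_m$ be the convex hull of $\Omega\cap\frac1m\mathbb Z^2$. Both sets are stable under adding $\mathbb R^2_{\geq0}$, and $\Omega_m$ is a polyhedron by Dickson's lemma. Write $h(w)$ and $h_m(w)$ for the minima of $\langle\cdot,w\rangle$ on $\Omega$ and on $\Omega_m$.

\begin{lem}\label{disc}
For every $F\in\cV$ we have $-A(F)\leq h(w_F)$. For every primitive $w\in\mathbb Z^2_{>0}$ we have $-A_m(F_w)\geq h_m(w)$ and $-A(F_w)=h(w)$.
\end{lem}
\begin{proof}
The canonical class of $W$ is the pullback of $D+M_{\mathbf 1}$. Since $W\to X$ is small,
$$H^0(X,\fk_m)=H^0(W,-mK_W)\simeq\bigoplus_{u\in\mathbb Z^2,\ u_i\geq-m}H^0(B,\gamma^*(M_u-mD))\cdot y^{u+m\mathbf 1}.$$
Let $\fb_m$ be the base ideal of $|-mK_W|$ and let $A_W$ denote the log discrepancy over $W$. Then
$$-A_m(F)=\tfrac1m\,\ord_F(\fb_m)-A_W(F).$$
We have $A_W(F)\geq\langle\mathbf 1,w_F\rangle$, since the pair $(W,\{y_1y_2=0\})$ is log canonical. Equality holds for $F=F_w$.

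Let $u$ be a rational point in the interior of $\Omega$. Then $M_u-D$ is ample, so for sufficiently divisible $m$ the monomial $y^{m(u+\mathbf 1)}$ belongs locally to $\fb_m$. For such $m$,
$$-A(F)\leq-A_m(F)\leq\langle u,w_F\rangle.$$
These points are dense in $\Omega$, which proves the first assertion.

A summand in the decomposition of $H^0(X,\fk_m)$ vanishes unless $u\in m\Omega$. Hence $-A_m(F_w)\geq h_m(w)\geq h(w)$. Letting $m$ grow and using the first assertion gives $-A(F_w)=h(w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trans}]
Every section of $\cO_X(mK_X)$ extends to the smooth variety $W$. It is therefore regular on the blow-up of the zero section, which is a good resolution. Hence all $\lambda_m(X,x)$ vanish.

Let $P\subseteq\mathbb R^2$ be closed, convex and stable under adding $\mathbb R^2_{\geq0}$, with $\mathbb R^2_{\geq0}\setminus P$ bounded. Let $\fc_k(P)$ be the sum of the $R_u$ with $u\in kP\cap\mathbb N^2$. By Fujita vanishing and Riemann--Roch on $B$, we have $\dim R_u=M_u^2+O(1+|u|)$. Thus
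\begin{equation}\label{integral}e(\fc_\bullet(P))=24\int_{\mathbb R^2_{\geq0}\setminus P}M_u^2\,du.\end{equation}
Each of $\Omega$ and $\Omega_m$ is the intersection of its supporting half-planes with normals in $\mathbb Z^2_{>0}$. Lemma \ref{disc} therefore gives
$$\fa_k(A)=\fc_k(\Omega),\qquad\fa_k(A_m)\subseteq\fc_k(\Omega_m),\qquad\fa_k(A,S_\pi)\supseteq\fc_k(P_\pi),$$
where $P_\pi\supseteq\Omega$ is the polyhedron defined by $\langle u,w_F\rangle\geq h(w_F)$ for $F\in S_\pi$.

By Theorem \ref{pluri}, $\Vol(X,x)$ is the integral (\ref{integral}) for $P=\Omega$. Substitute $a=2u_1+u_2$ and $b=u_1+2u_2$, so that $M_u^2=2ab$ and $du=\frac13\,da\,db$. The quadrant becomes the cone $a/2\leq b\leq2a$. Inside it, $\Omega$ is given by $a>7$ and $(a-7)(b-7)\geq9$. The hyperbola meets the edges of the cone at $(8,16)$ and $(16,8)$. Integrating first with respect to $b$,
$$\Vol(X,x)=8\left(\int_0^84a^3\,da+\int_8^{16}a\Big(7+\frac9{a-7}\Big)^2da-\int_0^{16}\frac{a^3}4\,da\right).$$
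The first and last integrals cancel. With $s=a-7$, what remains is
$$8\int_1^9\Big(49s+469+\frac{963}s+\frac{567}{s^2}\Big)ds=8\,(6216+1926\log3).$$
This is the stated value, and it is transcendental by Lindemann's theorem.

Within the quadrant, the boundary of $\Omega$ is an arc of a hyperbola. So each of the polyhedra $\Omega_m\subseteq\Omega$ and $P_\pi\supseteq\Omega$ differs from $\Omega$ on a subset of the quadrant of positive measure. Formula (\ref{integral}) and Proposition \ref{bdry} then yield
$$\vol_x(A_\pi)\leq e(\fc_\bullet(P_\pi))<\Vol(X,x)<e(\fc_\bullet(\Omega_m))\leq\Vol_m(X,x)\leq\Vol(X,\Delta)$$
for every good resolution $\pi$ and every $m$-boundary $\Delta$.
\end{proof}

\section{Questions}

We close with two problems that our arguments do not decide.

\paragraph{1. Threefolds.}
On a surface the volume is rational and is computed on any good resolution (\cite{W}, \cite{BdFF}). By Proposition \ref{trans}, in dimension four it can be transcendental and can exceed the contribution of every resolution.

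\begin{quest}
For a normal isolated threefold singularity, is the supremum defining $\Vol(X,x)$ always attained? Can $\Vol(X,x)$ be transcendental?
\end{quest}

\paragraph{2. The constant in the estimate.}
The Jacobian ideal enters Theorem \ref{main} only through Theorem \ref{hh}, which takes no account of the special role of the canonical class.

\begin{quest}
Can $e(J)$ be replaced in Theorem \ref{main} by a quantity that depends only on $n$, on the multiplicity of $X$ at $x$ and on $\Vol(X,x)$?
\end{quest}

\end{document}
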